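# THE NORMALIZATION OF THE COMPACTIFIED JACOBIAN

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the normalization $N$ of the compactified Jacobian of an integral complex curve with arbitrary planar singularities. First we lift the Abel maps of all degrees to the presentation scheme, and find its local equations in codimension one. Second we prove that the main component of the presentation scheme is equal to $N$ if and only if each singular point has at most one singular branch, and that branch has multiplicity at most 3. In this case $N$ is Gorenstein; otherwise it is not even $\mathbf Q$-Gorenstein. Third we prove that $N$ has canonical singularities if and only if the curve has only simple (ADE) singularities. Finally, $N$ is smooth if and only if the curve has only ordinary nodes and cusps.

## 1. Introduction

Let $C$ be an integral projective curve over $\mathbf C$ with planar singularities. Let $J$ be its generalized Jacobian, and $\bar J$ the compactification of $J$ by torsion-free rank-1 sheaves. Then $\bar J$ is an integral local complete intersection [1], but it is not normal unless $C$ is smooth. Our subject is its normalization $N$.

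There is a natural candidate for $N$. Let $\varphi\colon C^\dagger\to C$ be the normalization map, and $\delta$ its genus drop. The *presentation scheme* of Altman and Kleiman [3] parameterizes the inclusions $\mathcal I\subset\varphi_*\mathcal I^\dagger$ such that $\mathcal I^\dagger$ is invertible of degree 0 on $C^\dagger$, and the quotient has length $\delta$ and is killed by the conductor. It contains $J$ as an open subscheme. Let $P$ be the closure of $J$. Forgetting $\mathcal I^\dagger$ defines a finite birational map $\kappa\colon P\to\bar J$.

If $C$ is nodal, then $P$ is smooth, so equal to $N$. This description is due to Oda and Seshadri [17], and it was extended to cusps in [3]. Esteves, Gagné and Kleiman [7] treated the blowup of an arbitrary double point. They also lifted the Abel map of degree 1 to the presentation scheme, and thereby described $\kappa$ over the image of that map. However, they proved that this image meets every divisor of $\bar J$ only when $C$ has no points of multiplicity above 2.

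Double points are also the subject of Gagné's thesis [8], and simple singularities were studied by Cook [6]. The fiber of $P$ over the Jacobian of $C^\dagger$ goes back to Rego [19]. Pfister and Steenbrink [18] described it for the singularities $A_{2d}$, $E_6$ and $E_8$.

Here we treat all planar singularities. Call a point of $C$ *mild* if at most one of its branches is singular, and that branch has multiplicity at most 3. Recall that a singular point is *simple*, or of type ADE, if it is a double point, or a triple point whose blowup has no triple point. Simple points are mild, and so is any union of smooth branches. Our main results are these.

**Theorem (6.4).** *The following conditions are equivalent:* (i) *every point of $C$ is mild;* (ii) $P=N$; (iii) *$N$ is Gorenstein;* (iv) *$N$ is $\mathbf Q$-Gorenstein.*

**Theorem (6.5).** *The following conditions are equivalent:* (i) *every singular point of $C$ is simple;* (ii) *$N$ has canonical singularities;* (iii) *$N$ has log terminal singularities;* (iv) *$P$ has rational singularities.*

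Moreover, by Corollary (6.6), $N$ is smooth only in the cases found in [17] and [3].

Greuel and Knörrer [9] characterized the simple singularities by the finiteness of their module theory. Theorem (6.5) characterizes them by the singularities of one normal variety. Example (4.2) shows how the two are related in the first case beyond them: the sheaves acquire a modulus, and $N$ acquires a cone over the elliptic curve with that modulus.

The fibers of $P$ over the Jacobian of $C^\dagger$ are the irreducible components of the affine Springer fibers in the affine Grassmannian of $GL_m$; see [16]. So the theorems also say which of these components are normal, and which have rational singularities. For instance, the components attached to a split regular semisimple element are always normal and Gorenstein.

We leave one question open: when $C$ has a point that is not mild, we do not decide whether $N$ has rational singularities.

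In short, in Section 2 we lift the Abel maps of all degrees, obtaining smooth charts for $P$, and we use a construction of Arinkin's [4] to see that they are Cohen–Macaulay. In Section 3 we compute the charts in codimension one, and so find their dualizing sheaves and decide their normality. In Section 4 we produce a divisor of discrepancy at most $-1$ from any mild point that is not simple. In Section 5 we construct crepant models for the simple points. In Section 6 we prove that certain normalized fibers have Picard number 1, and deduce the main theorems.

## 2. The lifted Abel map

**(2.1)** *Setup.* Keep the notation above. Let $Y\subset C$ and $Y^\dagger\subset C^\dagger$ be the conductor subschemes. Let $J^n$ parameterize the invertible sheaves of degree $n$ on $C$, and let $g$ be the arithmetic genus. We use the following facts.

The Hilbert scheme $\mathrm{Hilb}^n_C$ is integral [1]. The Abel map,
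$$A_C\colon J^n\times\mathrm{Hilb}^n_C\to\bar J,\qquad(\mathcal L,Z)\mapsto\mathcal L\otimes\mathcal I_Z,$$
is smooth for every $n$ by [7, (2.6)], and surjective for $n\ge2g-1$ by [2, (8.4)]. If $g\geq1$ and $n=1$, then it embeds each $\{\mathcal L\}\times C$ by [2, (8.8)]. The map $\kappa$ is finite by [7, (3.6)], and it is an isomorphism over $J$.

Fix an embedding of $C$ in a smooth surface $S$. By Briançon's theorem [5], the subschemes of $S$ of length $k$ supported at a given point form an irreducible variety of dimension $k-1$. So a general one lies on a smooth arc with a general tangent direction.

We follow [15] for the singularities of varieties and pairs. For a normal Gorenstein variety, the conditions "canonical," "log terminal" and "rational" are equivalent [15, 5.24]. All the properties in Theorems (6.4) and (6.5) can be checked on analytic germs and on smooth covers, and normalization commutes with smooth base change.

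**(2.2)** *The local factors.* Let $R$ be a finite product of complete local rings of reduced plane curves, $R^\dagger$ its normalization, and $\mathfrak c$ its conductor. The group $G_R:=(R^\dagger)^\times/R^\times$ is connected and commutative. Let $F_R$ be the closure of the set of modules $aR$, for $a\in(R^\dagger)^\times$, in the Grassmannian of subspaces of $R^\dagger/\mathfrak c$. We view its points as $R$-submodules $M\subset R^\dagger$. Let $\lambda$ be the class of the ample Plücker bundle $\det(R^\dagger/M)$. Forming $F_R$ commutes with products.

Take for $R$ the product of the complete local rings of the singular points of $C$. The map from $P$ to the Jacobian of $C^\dagger$ is $J$-equivariant, and $J$ acts transitively on its target with stabilizer $G_R$. Hence the action defines a smooth surjection $J\times F\to P$, where $F$ is the fiber over 0. It follows that $F$ is reduced and that $G_R$ is dense in it. So $F=F_R$. In particular, $P=F_R$ if $C$ is rational.

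**(2.3)** *The charts.* Let $\Sigma_n$ be the $n$th symmetric product of $C^\dagger$. Let
$$H_n\subset\mathrm{Hilb}^n_C\times\Sigma_n$$
be the reduced closure of the set of pairs $(\varphi D,D)$ where $D$ is disjoint from $Y^\dagger$. The projection $\rho\colon H_n\to\Sigma_n$ is birational. The projection to $\mathrm{Hilb}^n_C$ is finite, because $\varphi_*D$ is the cycle of $Z$ for every $(Z,D)\in H_n$. Note that $H_1=C^\dagger$.

Write $\mathcal O_Z$ and $\mathcal O_D$ also for the two tautological bundles of rank $n$ on $H_n$. The natural map $\mathcal I_Z\to\varphi_*\mathcal O_D$ vanishes over a dense open subset of the reduced scheme $H_n$, and its target is flat over $H_n$. So it vanishes everywhere, and we obtain a map of bundles $\mathcal O_Z\to\mathcal O_D$. Let $\sigma$ be its determinant, and $E$ the divisor of $\sigma$.

The analytic germ of $H_n$ at $(Z,D)$ is the product of the germs attached to the several points of $Z$. It depends only on the germ of $C^\dagger\to S$ along the support of $D$. In particular, it depends only on those branches of $C$ that meet $D$.

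The next proposition extends the product square of [7, (5.5)], for the normalization map, to all degrees.

**Proposition (2.4).** *Sending $(\mathcal L,Z,D)$ to $\mathcal L\otimes\mathcal I_Z\subset\varphi_*(\varphi^*\mathcal L(-D))$ defines a map $\Lambda$ that completes a product square,*
$$\begin{array}{ccc}J^n\times H_n&\xrightarrow{\ \Lambda\ }&P\\ \downarrow&&\downarrow\kappa\\ J^n\times\mathrm{Hilb}^n_C&\xrightarrow{\ A_C\ }&\bar J.\end{array}$$
*In particular, $\Lambda$ is smooth, and it is surjective for $n\ge2g-1$.*

**Proof.** By (2.3), the displayed inclusion comes from a map of flat families over $J^n\times H_n$. This map is injective on the fibers, so its cokernel is flat. Over a dense open subset, the cokernel is killed by the conductor, and the inclusion defines a point of $J$. Hence $\Lambda$ is well defined.

Let $T$ be the fiber product of $A_C$ and $\kappa$. It is smooth over $P$. So it is reduced, and the preimage of $J$ is dense in it. This preimage is open in the integral scheme $J^n\times\mathrm{Hilb}^n_C$. Hence the open subset $T^0$ where $Z$ avoids $Y$ is dense in $T$.

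After twisting by $\mathcal L^{-1}$, the universal presentation becomes a map $\mathcal I_Z\to\varphi_*\mathcal N$, where $\mathcal N$ is invertible on $C^\dagger\times T$. It is an isomorphism off $Y\times T$. So the inclusion $\mathcal I_Z\subset\mathcal O$ induces a map $s\colon\mathcal N\to\mathcal O$ off $Y^\dagger\times T$.

The polar part of $s$ along $Y^\dagger\times T$ is a section of a vector bundle on $T$, and it vanishes on $T^0$. Hence $s$ is regular. It is nonzero on every fiber, so it defines a relative divisor $D$. We obtain a map $T\to J^n\times H_n$. This map and the one induced by $\Lambda$ are mutually inverse on dense open subsets, so everywhere. ∎

The next proof uses Arinkin's construction of the Poincaré sheaf [4, §4.1], applied to $\varphi_*\mathcal O_{C^\dagger}$. The additional observation is that the resulting sheaf is invertible on $H_n$.

**Proposition (2.5).** *The scheme $H_n$ is Cohen–Macaulay.*

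**Proof.** Let $X_n\subset\mathrm{Hilb}^n_S\times S^n$ be the reduced scheme of pairs consisting of a subscheme and an ordering of its cycle. By Haiman's theorem [10, Thm. 3.1], it is Cohen–Macaulay of dimension $2n$. Set
$$X^\dagger:=X_n\times_{S^n}(C^\dagger)^n\subset\mathrm{Hilb}^n_S\times(C^\dagger)^n.$$

By Briançon's theorem, the subschemes of $S$ of length $n$ that are supported on $C$, with exactly $e$ singular points of $C$ in their support, form a set of dimension at most $n-e$. So $\dim X^\dagger=n$. Now, $X^\dagger$ is cut out of $X_n\times(C^\dagger)^n$ locally by $2n$ equations. Hence it is Cohen–Macaulay of pure dimension $n$.

Let $q\colon\mathrm{Hilb}^n_S\times(C^\dagger)^n\to\mathrm{Hilb}^n_S\times\Sigma_n$ be the quotient map. The anti-invariant part of $q_*\mathcal O$ is invertible, being generated locally by a Vandermonde determinant. So the anti-invariant part of $q_*\mathcal O_{X^\dagger}$ is an invertible sheaf on a closed subscheme $H'$. As this sheaf is a direct summand of $q_*\mathcal O_{X^\dagger}$, the scheme $H'$ is Cohen–Macaulay of pure dimension $n$. It therefore suffices to prove that $H'=H_n$ at a general point of each component of $q(X^\dagger)$.

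At such a point, $Z$ is supported on the smooth locus of $C$. Choose analytic coordinates $x,y$ near its support such that $C$ is defined by $y=0$ and $x$ separates the points of $Z$. By Briançon's theorem, $Z$ and its neighbors have ideals $(p(x),\,y-h(x))$, with $p$ monic of degree $n$ and $h=\sum_{j<n}h_jx^j$.

Here $X_n$ is obtained by ordering the roots $x_i$ of $p$, and $X^\dagger$ is defined by the ideal $(h(x_1),\dots,h(x_n))$. Let $V$ be the Vandermonde determinant of the $x_i$. This ideal lies in $(h_0,\dots,h_{n-1})$, and it contains every $h_jV$ by Cramer's rule. So its anti-invariant part is generated by the $h_jV$. Thus $H'$ is defined by $h=0$, and so is $H_n$. ∎

## 3. Codimension one

**(3.1)** *The curves $\Gamma$.* Fix $Q\in C$. Let $Q_1,\dots,Q_r$ be the points of $C^\dagger$ over $Q$, and $m_1,\dots,m_r$ the multiplicities of the corresponding branches. Then $Q$ is mild if and only if $\sum\lfloor m_i/2\rfloor\le1$.

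Given integers $n_i$ with $0\le n_i\le m_i$, let $\Gamma$ be the scheme of tuples $(c,p_1,q_1,\dots,p_r,q_r)$ such that
$$p_iq_i=t^{m_i}-c\quad\text{for every }i,$$
where $p_i,q_i\in\mathbf C[t]$ are monic of degrees $n_i$ and $m_i-n_i$. Then $\Gamma$ is a complete intersection. It is finite and flat over the $c$-line, and étale where $c\ne0$. So $\Gamma$ is a reduced curve, with one point over $c=0$.

At this point, the tangent space is given by the equations
$$\dot p_i\,t^{m_i-n_i}+\dot q_i\,t^{n_i}=-\dot c.$$
If $n_i$ is 0 or $m_i$, then the $i$th equation has a unique solution for each $\dot c$. Otherwise it forces $\dot c=0$, and its solutions form a space of dimension $\min(n_i,m_i-n_i)$. Hence
$$\Gamma\text{ is smooth if and only if }\ \sum\min(n_i,m_i-n_i)\le1.\tag{3.1.1}$$

**Lemma (3.2).** *Let $Z\subset S$ have length $n\geq1$ and support $Q$, and lie on a smooth arc tangent to no branch of $C$. Let $D=\sum n_iQ_i$ be effective of degree $n$. Then $(Z,D)\in H_n$ if and only if $n_i\le m_i$ for every $i$. If so, then near $(Z,D)$ the scheme $H_n$ is analytically isomorphic to $\mathbf A^{n-1}\times\Gamma$, and its dualizing sheaf is $\rho^*\omega_{\Sigma_n}(E)$.*

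**Proof.** Choose coordinates $x,y$ at $Q$ such that the arc is $y=0$. Then $y$ has order $m_i$ at $Q_i$, and $x$ has order at least $m_i$. As above, the subschemes near $Z$ have ideals $(p(x),\,y-h(x))$.

Let $W\subset\Sigma_n\times\mathbf A^n$ be the germ at $(D,0)$ of the zero scheme of the section $y-h(x)$ of the bundle $\mathcal O_D$. It is nonempty if and only if $n_i\le m_i$ for every $i$. Embed $W$ in $\mathrm{Hilb}^n_S\times\Sigma_n$ by taking for $p$ the characteristic polynomial of $x$ on $\mathcal O_D$. Near $(Z,D)$, a dense subset of $H_n$ lies in $W$. So $H_n\subset W$ there.

For small $h_1,\dots,h_{n-1}$, the function $y-h_1x-\dots-h_{n-1}x^{n-1}$ still has order $m_i$ at $Q_i$. So it is equal to $t_i^{m_i}$, where $t_i$ is a parameter at $Q_i$ that depends holomorphically on these $h_j$. Represent a divisor near $n_iQ_i$ by a monic polynomial $p_i(t_i)$. Then the equations of $W$ say that $p_i$ divides $t_i^{m_i}-h_0$ for every $i$. Thus $W\cong\mathbf A^{n-1}\times\Gamma$.

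In particular, $W$ is reduced, and the locus $h_0\neq0$ is dense in it. On this locus, the divisor is reduced and avoids $Y^\dagger$, and the subscheme of $S$ is its image. Hence $W=H_n$ near $(Z,D)$.

Finally, $W$ is defined by $n$ equations that are affine-linear in $h_0,\dots,h_{n-1}$. Up to sign, their linear part is the map $\mathcal O_Z\to\mathcal O_D$, written in the basis $1,x,\dots,x^{n-1}$ of $\mathcal O_Z$. So, by the Poincaré residue formula, $\omega_W$ is generated by $\rho^*\Omega/\sigma$, where $\Omega$ generates $\omega_{\Sigma_n}$. ∎

**Theorem (3.3).** *The dualizing sheaf of $H_n$ is $\rho^*\omega_{\Sigma_n}(E)$. In particular, $P$ is Gorenstein. Moreover, $P$ is normal if and only if every point of $C$ is mild.*

**Proof.** Consider the points $(Z,D)\in H_n$ such that $Z$ contains at most one singular point $Q$ of $C$, and such that its part at $Q$ lies on a smooth arc tangent to no branch. By Briançon's theorem and the finiteness of $H_n\to\mathrm{Hilb}^n_C$, the remaining points form a set of codimension at least 2.

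At a point of the first kind, $H_n$ is the product of at most one germ as in Lemma (3.2) and a germ on which $\rho$ is an isomorphism and $\sigma$ is a unit. So $\omega_{H_n}$ and $\rho^*\omega_{\Sigma_n}(E)$ agree off a set of codimension 2, as sheaves of rational forms. Both are maximal Cohen–Macaulay by Proposition (2.5). Hence they are equal.

If every point of $C$ is mild, then every $\Gamma$ is smooth by (3.1.1). So $H_n$ is regular in codimension 1, and hence normal. If $Q$ is not mild, take $n_i:=\lfloor m_i/2\rfloor$. Then $\Gamma$ is a singular curve, so $H_n$ is not normal. The assertions about $P$ now follow from Proposition (2.4). ∎

**Example (3.4).** Suppose $Q$ has a single branch, of multiplicity 4, and take $n=2$. Then $\Gamma$ parameterizes the factors $t^2+at+b$ of the polynomials $t^4-c$. So $\Gamma$ is the nodal curve $a(a^2-2b)=0$. Thus $P$ has two analytic branches along a divisor, although $C$ has only one at $Q$.

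## 4. Discrepancies

**Proposition (4.1).** *Suppose that every point of $C$ is mild, and that some singular point $Q$ is not simple. Then $P$ is not log terminal.*

**Proof.** Use the notation of (3.1). We choose coordinates $x,y$ at $Q$, weights for them, and an integer $n$.

If $Q$ has multiplicity at least 4, give $x$ and $y$ weight 1, and set $n:=4$.

Otherwise, $Q$ is a triple point with an infinitely near triple point. Then the branches have a common tangent $y=0$, and the $i$th branch still has multiplicity $m_i$ after blowing up. So $y$ has order at least $2m_i$ at $Q_i$. Give $x$ weight 1 and $y$ weight 2, and set $n:=3$.

In both cases, a monomial of weight $w$ has order at least $wm_i$ at $Q_i$. Also, the weights of any $n$ distinct monomials add up to at least $n$, since $0+1+1+2=4$ and $0+1+2=3$.

Choose $n_i$ with $0\le n_i\le m_i$ and $\sum n_i=n$. Let $t_i$ be a parameter at $Q_i$, and let $t_{i1},\dots,t_{in_i}$ be copies of it. Their elementary symmetric functions $e_{ij}$ are coordinates on $\Sigma_n$ at $\sum n_iQ_i$. Let $v$ be the monomial valuation with $v(t_{ij})=1/m_i$. On $\Sigma_n$ it induces the monomial valuation with $v(e_{ij})=j/m_i$, which is a rational multiple of a divisorial valuation. Its log discrepancy on $\Sigma_n$ is
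$$\sum_{i,j}j/m_i=\sum_i n_i(n_i+1)/2m_i.$$

At the center of $v$ on $H_n$, the bundle $\mathcal O_Z$ has a basis of distinct monomials $f_1,\dots,f_n$ in $x,y$. Up to a unit,
$$\sigma=\det\bigl(f_a(t_{ij})\bigr)\Big/\prod_i\prod_{j<k}(t_{ij}-t_{ik}).$$
Hence $v(E)\ge n-\sum n_i(n_i-1)/2m_i$.

By Theorem (3.3), $H_n$ is normal, and $K_{H_n}=\rho^*K_{\Sigma_n}+E$. So the log discrepancy of $v$ on $H_n$ is that on $\Sigma_n$ minus $v(E)$. It is therefore at most
$$\sum n_i^2/m_i-n\le0.$$
Thus $H_n$ is not log terminal, and by Proposition (2.4), neither is $P$. ∎

**Example (4.2).** Suppose $Q$ has three branches $y=a_ix^2$, with distinct $a_i$. Take $D:=Q_1+Q_2+Q_3$, and let $Z$ have ideal $(x^3,\,y-bx^2)$ with $b\neq a_1,a_2,a_3$. As in Lemma (3.2), near $(Z,D)$ the scheme $H_3$ is defined by
$$(a_i-b)x_i^2=h_0+h_1x_i\quad\text{for }i=1,2,3,$$
where $b$ is now a coordinate. Fix $b$ and eliminate $h_0$. There remain two quadrics in $x_1,x_2,x_3,h_1$. Completing the squares shows that they define the cone over a smooth elliptic quartic, whose modulus is the cross ratio of $a_1,a_2,a_3,b$. So elliptic curves of every modulus occur in the transversal singularities of $N$.

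## 5. Simple singularities

We use inversion of adjunction in the following form [14, Thm. 7.5]. Let $\Phi$ be smooth, $B$ a smooth divisor, and $X$ an effective divisor not containing $B$. Then $(\Phi,X+B)$ is log canonical near $B$ if and only if $(B,X|_B)$ is log canonical. By induction, $(\Phi,X)$ is log canonical near any smooth subvariety on which its restriction is log canonical.

**Lemma (5.1).** *Let $V$ be a bundle of rank 3 on a smooth variety $T'$. Let $u$ be an endomorphism of $V$ that is nowhere scalar, and that has a cyclic vector in a general fiber. Let $\Phi$ be the bundle of flags $V_1\subset V_2\subset V$, and $X\subset\Phi$ the zero scheme of $u\colon V_1\to V/V_2$. Then $X$ is an integral normal divisor with log terminal singularities.*

**Proof.** Fix $t\in T'$. Since $u$ is not scalar, $X_t$ is a divisor in the flag variety $\Phi_t$. It is ample, so connected.

Take a point of $X_t$, and a basis adapted to its flag. A nearby flag is given by the vector $(1,a,b)$ and the covector $(ac-b,-c,1)$. The equation of $X_t$ has linear part
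$$u_{32}a+(u_{33}-u_{11})b-u_{21}c.$$
So, at a singular point, $u$ preserves the flag, and $u_{11}=u_{33}$. Subtracting a scalar from $u$, we may assume that $u_{11}=u_{33}=0$. The equation is then
$$(ac-b)(u_{12}a+u_{13}b)-c(u_{22}a+u_{23}b).$$

Its quadratic part involves neither $a^2$ nor $c^2$. So this part has rank at least 2, unless $u_{12}=u_{22}=u_{23}=0$. If the rank is at least 2, then $X_t$ cuts a node on a general plane through the point. Otherwise, $u_{13}\ne0$ and the equation is $b(ac-b)$, whose second factor cuts a node on the plane $b=0$. In both cases, $(\Phi_t,X_t)$ is log canonical.

By inversion of adjunction, $(\Phi,X)$ is log canonical. So is $(\Phi,X+\Phi_B)$ for every germ of smooth divisor $B\subset T'$. Hence every log canonical center of $(\Phi,X)$ dominates $T'$.

For general $t$, the operator $u$ is cyclic, so it preserves only finitely many flags. Also, the exceptional case above does not occur, because there $u$ is a scalar plus an operator of rank 1. So the singularities of $X_t$ are isolated, with quadratic part of rank at least 2; they are of type $A$. Therefore $X$ is canonical near $X_t$ by [15, 5.42], and $(\Phi,X)$ is purely log terminal there by [15, 5.50].

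It follows that $(\Phi,X)$ is purely log terminal everywhere. So $X$ is normal and log terminal by [15, 5.50 and 5.51]. Being connected, it is integral. ∎

**Proposition (5.2).** *Let $R$ be the complete local ring of a smooth point or a simple singular point. Then there exist a projective log terminal variety $T$ and a birational morphism $\beta\colon T\to F_R$ such that $K_T\sim-2\beta^*\lambda$. If $R$ has multiplicity at most 2, then $T$ is smooth.*

**Proof.** Proceed by induction on $\dim R^\dagger/R$. If $R$ is regular, then $F_R$ is a point. Otherwise, let $m\in\{2,3\}$ be the multiplicity.

Choose coordinates $x,y$ such that $x=0$ is tangent to no branch. Set $u:=y/x$, and let $R':=R[u]$ be the blowup. Over $\mathbf C[[x]]$, the ring $R$ is free with basis $1,y,\dots,y^{m-1}$, and $R'$ is free with basis $1,u,\dots,u^{m-1}$.

The local factors of $R'$ have multiplicity at most 2. So, by induction, there are a smooth projective variety $T'$ and a birational morphism $T'\to F_{R'}$ with $K_{T'}\sim-2\lambda'$. Here $\lambda'$ is the class of $\det(R^\dagger/M')$, where $M'$ is the universal module.

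Set $V:=M'/xM'$, a bundle of rank $m$ on $T'$. Compute $\det(R^\dagger/xM')$ once through $M'$, and once through $xR^\dagger$. The results are $\lambda'+\det V$ and $\lambda'$. So $\det V$ is trivial.

*Suppose $m=2$.* Then $R=\mathbf C+xR'$. As in [7, (6.3)], let $T$ be the bundle of lines $V_1\subset V$, and let $M\subset M'$ be the preimage of $V_1$. At a general point, some $a\in M$ generates $M'$ over $R'$. Then $a$ is a unit of $R^\dagger$, and $M=aR$. Conversely, $M$ then determines $M'=MR'$. So the family $M$ defines a birational morphism $\beta\colon T\to F_R$.

Let $\ell$ be the class of $V/V_1$. Then $\beta^*\lambda=\lambda'+\ell$ and $K_T=-2\lambda'-2\ell$, as required.

*Suppose $m=3$.* The operator $u$ on $V$ is cyclic at a general point, where $V\cong R'/xR'$. It is nowhere scalar. Indeed, if $u$ acted as the scalar $c$, then $M'$ would need three generators at the maximal ideal $(x,u-c)$ of $R'$. But a torsion-free module of rank 1 at a point of multiplicity at most 2 needs only two. So Lemma (5.1) applies, and provides $X\subset\Phi$.

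On $X$, let $M_i'\subset M'$ be the preimage of $V_i$. Then $M_1'/xM_2'$ is a bundle of rank 2, an extension of $V_1$ by $V/V_2$. Let $T$ be its bundle of lines, and let $M$ be the preimage in $M_1'$ of the tautological line. Then $T$ is integral and log terminal.

At a general point, some $a\in M$ generates $M'$ over $R'$. Then $V_1$ is spanned by $a$, and $V_2$ by $a$ and $ua$. Hence
$$M=a(\mathbf C+\mathbf Cx+\mathbf Cxu+x^2R')=aR.$$
Conversely, $aR$ determines $M'$, $V_1$ and $V_2$. So $M$ defines a birational morphism $\beta\colon T\to F_R$.

Let $\ell_1,\ell_2,\ell_3$ be the classes of $V_1$, $V_2/V_1$ and $V/V_2$; their sum is 0. Let $\mu$ be the class of $M_1'/M$. Then
$$\beta^*\lambda=\lambda'+\ell_2+\ell_3+\mu=\lambda'-\ell_1+\mu.$$
On the other hand,
$$K_{\Phi/T'}=2\ell_1-2\ell_3,\qquad[X]=\ell_3-\ell_1,\qquad K_{T/X}=\ell_1+\ell_3-2\mu.$$
Adding these three classes to $K_{T'}$ gives $K_T=-2\lambda'+2\ell_1-2\mu=-2\beta^*\lambda$. ∎

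**Corollary (5.3).** *If every singular point of $C$ is simple, then $P$ is normal and Gorenstein, with canonical singularities.*

**Proof.** By Theorem (3.3), $P$ is normal and Gorenstein. By (2.2), so is the factor $F_R$ of each singular point, and it suffices to prove that $F_R$ is log terminal.

Push the relation of Proposition (5.2) forward; it gives $K_{F_R}\sim-2\lambda$. So the exceptional divisor $K_T-\beta^*K_{F_R}$ is linearly trivial, and hence zero. Thus $\beta$ is crepant. Since $T$ is log terminal, so is $F_R$. ∎

## 6. The Picard number

In this section, $R$ is the complete local ring of a singular point of a reduced plane curve, and $N_R$ is the normalization of $F_R$. The action of $G_R$ lifts to $N_R$.

Suppose first that $R^\dagger=\mathbf C[[t]]$, and now let $\delta:=\dim R^\dagger/R$. The conductor is $(t^{2\delta})$. Set $A:=\mathbf C[t]/(t^{2\delta})$, so that $F_R$ lies in the Grassmannian of $\delta$-dimensional subspaces of $A$. The unipotent group $U:=1+tA$ acts on this Grassmannian, and its only fixed point is $z:=t^\delta A$.

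Let $p$ be the Plücker coordinate, in the monomial basis, that is nonzero at $z$. Then $p(M)\neq0$ if and only if $M$ meets $W:=\langle1,t,\dots,t^{\delta-1}\rangle$ trivially. For any subspace $M$ of dimension $\delta$, define a polynomial on $U$, up to a scalar, by
$$\tau_M(\xi):=p(\xi M).$$
This is a finite-dimensional case of Sato's tau function. Both it and the rescaling of $t$ used below are standard tools on the infinite Grassmannian; see [20].

**Lemma (6.1).** *The polynomial $\tau_M$ is nonzero, and its zero set is empty or irreducible.*

**Proof.** The closure of $UM$ contains a fixed point, so it contains $z$. Hence $\tau_M\ne0$.

The zero set has pure codimension 1. It is the image of the set of pairs $(\xi,[w])\in U\times\mathbf P(M)$ with $\xi w\in W$. Stratify $\mathbf P(M)$ by the order $j$ of $w$. For fixed $w$, the map $\xi\mapsto\xi w$ is an affine-linear surjection onto the set of elements with the same leading term as $w$. So the condition $\xi w\in W$ is impossible if $j\ge\delta$, and defines an affine subspace of codimension $\delta$ otherwise.

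Thus the pairs over each stratum form an empty or irreducible set. Since $\dim\mathbf P(M)=\delta-1$, this set can have dimension $\dim U-1$ only over the open stratum. ∎

**Proposition (6.2).** *If $R$ has one branch, then $N_R$ has Picard number 1.*

**Proof.** Let $\Theta\subset N_R$ be the divisor of $p$. Let $D$ be any effective very ample divisor avoiding the finite fiber over $z$. Such divisors generate the Picard group. So it suffices to prove that $D$ is $\mathbf Q$-linearly equivalent to a multiple of $\Theta$.

Each prime divisor $B$ in the complement of the open orbit is $U$-stable, so it contains a point over $z$. Hence $B$ lies in neither $D$ nor $\Theta$. The open orbit is an affine space. On it, $\Theta$ is defined by $\tau:=\tau_R$, and $D$ by some polynomial $f$. View $f$ and $\tau$ as polynomials on $U$.

Write $\xi=1+\sum\xi_it^i$, give $\xi_i$ degree $i$, and set $\nu:=\deg f/\deg\tau$. It suffices to prove that
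$$\operatorname{ord}_Bf=\nu\operatorname{ord}_B\tau\quad\text{for every }B.\tag{6.2.1}$$

Take a formal arc meeting $B$ transversally at a general point. Lift its generic point to an element $\gamma\in U(\mathbf C((s)))$. For a nonzero polynomial $h$ on $U$, expand
$$h(\gamma\xi)=\sum c_{j\alpha}\,s^j\xi^\alpha.$$
For real $r\ge0$, set
$$v_r(h):=\min\{\,j-r\deg\xi^\alpha\mid c_{j\alpha}\ne0\,\}.$$
Let $h_r$ be the sum of the terms $c_{j\alpha}\xi^\alpha$ at which the minimum is attained.

The function $r\mapsto v_r(h)$ is continuous and piecewise linear, with finitely many breaks, all rational. At $r>0$, its left slope is minus the least degree of a term of $h_r$, and its right slope is minus the greatest.

For large $r$ we have $v_r(h)=-r\deg h$, because $h(\gamma\xi)$ and $h(\xi)$ have the same part of top degree. At the other end, $v_0(h)$ is the order of $h$ along a general translate of the arc. So $v_0(f)=\operatorname{ord}_Bf$ and $v_0(\tau)=\operatorname{ord}_B\tau$.

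Fix a rational $r>0$, and work over the field of Puiseux series in $s$. Let $\theta$ be the automorphism $t\mapsto s^{-r}t$ of $A$. Then
$$h(\gamma\cdot\theta\xi)=s^{v_r(h)}\bigl(h_r(\xi)+\text{terms of positive order in }s\bigr),$$
and
$$(\gamma\cdot\theta\xi)R=\theta\bigl(\xi\cdot\theta^{-1}(\gamma R)\bigr).\tag{6.2.2}$$
Let $M$ be the limit of $\theta^{-1}(\gamma R)$ in the Grassmannian as $s\to0$. The coordinate $p$ is an eigenvector of $\theta$, and $\tau_M\ne0$ by Lemma (6.1). So (6.2.2) shows that $\tau_r$ is a nonzero multiple of $\tau_M$.

We claim that every zero $\xi^0$ of $f_r$ is a zero of $\tau_r$. Restrict to a line through $\xi^0$ on which $f_r$ is not identically zero. By the Newton–Puiseux theorem, there is a solution $\xi$ of $f(\gamma\cdot\theta\xi)=0$ that tends to $\xi^0$.

Suppose $\tau_M(\xi^0)\ne0$. Then $\xi\cdot\theta^{-1}(\gamma R)$ tends to a point of the chart $p\neq0$. This chart is $\operatorname{Hom}(z,W)$, and $\theta$ multiplies each of its coordinates by a positive power of $s$. So the point (6.2.2) tends to $z$. However, this point lies on the image of $D$, which is closed and avoids $z$. This contradiction proves the claim.

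By the claim and Lemma (6.1), either $f_r$ and $\tau_r$ are both constant, or they are scalar multiples of powers of a single irreducible polynomial, with $\tau_r$ nonconstant. In the first case, all four one-sided slopes at $r$ vanish. In the second, the right slope of $v_r(\tau)$ is nonzero, and the two slopes of $v_r(f)$ are the same multiple of the two slopes of $v_r(\tau)$.

In either case, if the right slope of $v_r(f)-\nu v_r(\tau)$ vanishes at $r$, then so does the left slope. Now, this function is zero for large $r$. Passing its breaks one at a time, we conclude that it is zero for all $r\ge0$. Taking $r=0$ gives (6.2.1). ∎

For two branches, we use Horrocks's theorem [11]: the fixed locus of a connected unipotent group acting on a connected projective variety is connected. We also use the following consequence of Borel's fixed point theorem, applied to the Chow variety; see [12]. If a connected solvable linear group acts on a projective variety, then every curve is numerically equivalent to a sum of stable irreducible curves.

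**Proposition (6.3).** *If $R$ has two branches, then $N_R$ has Picard number 1.*

**Proof.** We may assume that $\dim N_R\ge2$. Write $G_R=\mathbf G_m\times U$ with $U$ unipotent. The stabilizer of $M\in F_R$ is $\operatorname{End}(M)^\times/R^\times$, which is connected. So each orbit in $N_R$ maps isomorphically onto an orbit in $F_R$. We need two facts about these orbits.

(a) *Only finitely many $\mathbf G_m$-orbits are $U$-stable.*

Indeed, $U$ acts trivially on such an orbit. So the corresponding modules $M$ are stable under the radical $\mathfrak r$ of $R^\dagger$. Hence $\mathfrak rMR^\dagger\subset M\subset MR^\dagger$. There are finitely many possibilities for the ideal $MR^\dagger$. For each one, $\mathbf G_m$ has finitely many orbits on the subspaces of the plane $MR^\dagger/\mathfrak rMR^\dagger$.

(b) *Let $O\subset N_R$ be a $G_R$-orbit of dimension 2 on which $\mathbf G_m$ acts nontrivially. Then its closure has Picard number 1.*

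Indeed, here $R_2:=\operatorname{End}(M)$ is a local ring of colength 2 in $R^\dagger$. This colength is the sum of the genus drops of the two branches and the length of their intersection. So there are two cases.

In the first case, $R_2$ is a cusp and a smooth branch meeting in a reduced point. Its maximal ideal $\mathfrak n$ is an ideal of colength 3 in $R^\dagger$. Since $\mathfrak nMR^\dagger\subset M\subset MR^\dagger$, the closure of the orbit in $F_R$ is a projective plane.

In the second case, $R_2=\mathbf C[[x]]+x^2R^\dagger$ is a tacnode. It is Gorenstein, so $M\cong R_2$ by [7, (3.8)]. The orbit consists of planes in $(\mathbf C[x]/x^2)^2$ spanned by pairs $(a+bx,\,c+dx)$ and $(ax,cx)$. Their Plücker coordinates are $a^2$, $ac$, $c^2$ and $ad-bc$. So the closure in $F_R$ is a quadric cone.

Both surfaces are normal. So the closure of $O$ in $N_R$ is isomorphic to one of them, and (b) holds.

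Now linearize $\lambda$ for $\mathbf G_m$. The weights over the fixed points of $N_R$ are integers; let $a_0<a_1$ be the least and the greatest. For rational $a\in[a_0,a_1]$, let $Y_a$ be the invariant-theoretic quotient of $N_R$ at level $a$; see [21]. It is an integral projective variety, on which $U$ acts. Its points correspond to the fixed points of weight $a$, and to the 1-dimensional $\mathbf G_m$-orbits whose two ends have weights strictly on opposite sides of $a$.

By (a), $U$ has finitely many fixed points on $Y_a$. By Horrocks's theorem, it has exactly one. When $b\in[a_0,a_1]$ lies in $\frac12+\mathbf Z$, the fixed point of $Y_b$ is a 1-dimensional $\mathbf G_m$-orbit. Let $\ell_b$ be its closure.

Let $a$ be an integer, and let $b=a\pm\frac12$ lie in $[a_0,a_1]$. The inclusion of semistable loci induces a $U$-equivariant surjection $Y_b\to Y_a$. Take a 1-dimensional $U$-orbit in $Y_a$, and let $O\subset N_R$ be the corresponding $G_R$-orbit. We claim that
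$$\text{every curve in }\overline O\text{ is numerically proportional to }\ell_b.\tag{6.3.1}$$

Indeed, the stabilizer of a point of our $U$-orbit fixes a point of its fiber in $Y_b$. So there is a 1-dimensional $U$-orbit in $Y_b$ lying over ours. It corresponds to an orbit $O'\subset N_R$ as in (b), and $\overline{O'}$ contains $O$. Its closure in $Y_b$ contains the fixed point of $U$. Since $Y_b$ is a geometric quotient, $\overline{O'}$ therefore contains $\ell_b$. So (b) yields (6.3.1).

Suppose the integer $a$ lies strictly between $a_0$ and $a_1$. Then $\dim Y_a=\dim N_R-1\ge1$. So $Y_a$ contains a $U$-stable curve. This curve is not pointwise fixed, so it contains a 1-dimensional orbit. By (6.3.1), the curves $\ell_{a-1/2}$ and $\ell_{a+1/2}$ are proportional. Thus all the $\ell_b$ are proportional.

Finally, take any $G_R$-stable irreducible curve in $N_R$. If $\mathbf G_m$ acts on it nontrivially, then it is one of the $\ell_b$. Otherwise, it consists of fixed points of some weight $a$, and it is the closure of an orbit $O$ as in (6.3.1). So all stable curves are proportional, and hence all curves are. ∎

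**Theorem (6.4).** *The following conditions are equivalent:*

(i) *every point of $C$ is mild;*

(ii) *$P$ is the normalization $N$ of $\bar J$;*

(iii) *$N$ is Gorenstein;*

(iv) *$N$ is $\mathbf Q$-Gorenstein.*

**Proof.** Since $\kappa$ is finite and birational, $N$ is the normalization of $P$. So Theorem (3.3) shows that (i) implies (ii), and that (ii) implies (iii). Trivially, (iii) implies (iv).

Assume (iv), and suppose that $Q\in C$ is not mild. Then $Q$ has either a branch of multiplicity at least 4, or two singular branches. Let $R$ be the complete local ring of this branch, or of the union of these two branches. Pinch $\mathbf P^1$ to obtain a rational curve $C'$ whose only singularity is this germ. By (2.2), the main component of the presentation scheme of $C'$ is $F_R$.

By (2.3), every germ of a chart $H_n$ of $C'$ is the product of a smooth germ and a germ of a chart of $C$. So Proposition (2.4), applied to both curves, shows that $N_R$ is $\mathbf Q$-Gorenstein.

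By Theorem (3.3), $F_R$ is Gorenstein and not normal. So it is not normal in codimension 1. Hence the pullback of $K_{F_R}$ to $N_R$ is $K_{N_R}+\Delta$, where the conductor divisor $\Delta$ is effective, nonzero, and lies over the singular locus of $F_R$. It follows that $\Delta$ is $\mathbf Q$-Cartier. By Propositions (6.2) and (6.3), it therefore has positive degree on every curve in $N_R$.

On the other hand, the chart $H_1$ of $C'$ is $\mathbf P^1$. Since $\Lambda$ is smooth, it carries $J^1\times H_1$ into the smooth locus of $F_R$. The image of $\{\mathcal L\}\times H_1$ is a complete curve by (2.1). It lifts to a curve in $N_R$ disjoint from $\Delta$. This contradiction proves (i). ∎

**Theorem (6.5).** *The following conditions are equivalent:*

(i) *every singular point of $C$ is simple;*

(ii) *$N$ has canonical singularities;*

(iii) *$N$ has log terminal singularities;*

(iv) *$P$ has rational singularities.*

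**Proof.** By Corollary (5.3), (i) implies (iv). If (iv) holds, then $P$ is normal, so equal to $N$. It is Gorenstein by Theorem (3.3), so (ii) holds. Trivially, (ii) implies (iii).

Assume (iii). Then $N$ is $\mathbf Q$-Gorenstein. So, by Theorem (6.4), every point of $C$ is mild, and $N=P$. Now Proposition (4.1) yields (i). ∎

**Corollary (6.6).** *The variety $N$ is smooth if and only if every singular point of $C$ is an ordinary node or cusp.*

**Proof.** For a node or cusp, $F_R=\mathbf P^1$. So, if $C$ has no other singularities, then $P$ is smooth.

Conversely, suppose $N$ is smooth. By Theorem (6.5), every singular point is simple. Hence $N=P$, and each local factor $F_R$ is smooth. The birational morphism $\beta\colon T\to F_R$ of Proposition (5.2) is crepant, so it is an isomorphism.

The multiplicity cannot be 3. Indeed, in that case $M:=xM'$ defines a section of $T\to X$, and on this section $\beta$ contracts the fibers of $X\to T'$.

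So the multiplicity is 2, and $T$ is a $\mathbf P^1$-bundle over $T'$. By Propositions (6.2) and (6.3), $T$ has Picard number 1. Hence $T'$ is a point, and $\dim R^\dagger/R=1$. Thus the singular point is an ordinary node or cusp. ∎

## References

[1] A. Altman, A. Iarrobino and S. Kleiman, Irreducibility of the compactified Jacobian, in *Real and complex singularities (Oslo 1976)*, Sijthoff & Noordhoff, 1977, 1–12.

[2] A. Altman and S. Kleiman, Compactifying the Picard scheme, *Adv. Math.* **35** (1980), 50–112.

[3] A. Altman and S. Kleiman, The presentation functor and the compactified Jacobian, in *The Grothendieck Festschrift*, Vol. I, Birkhäuser, 1990, 15–32.

[4] D. Arinkin, Autoduality of compactified Jacobians for curves with plane singularities, *J. Algebraic Geom.* **22** (2013), 363–388.

[5] J. Briançon, Description de $\mathrm{Hilb}^n\mathbf C\{x,y\}$, *Invent. Math.* **41** (1977), 45–89.

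[6] P. Cook, Compactified Jacobians and curves with simple singularities, in *Algebraic geometry (Catania 1993/Barcelona 1994)*, Dekker, 1998, 37–47.

[7] E. Esteves, M. Gagné and S. Kleiman, Abel maps and presentation schemes, *Comm. Algebra* **28** (2000), 5961–5992.

[8] M. Gagné, *Compactified Jacobians of integral curves with double points*, Ph.D. thesis, MIT, 1997.

[9] G.-M. Greuel and H. Knörrer, Einfache Kurvensingularitäten und torsionsfreie Moduln, *Math. Ann.* **270** (1985), 417–425.

[10] M. Haiman, Hilbert schemes, polygraphs and the Macdonald positivity conjecture, *J. Amer. Math. Soc.* **14** (2001), 941–1006.

[11] G. Horrocks, Fixed point schemes of additive group actions, *Topology* **8** (1969), 233–242.

[12] A. Hirschowitz, Le groupe de Chow équivariant, *C. R. Acad. Sci. Paris* **298** (1984), 87–89.

[13] S. Kleiman and A. Altman, Bertini theorems for hypersurface sections containing a subscheme, *Comm. Algebra* **7** (1979), 775–790. (This provides the surface $S$ of (2.1).)

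[14] J. Kollár, Singularities of pairs, in *Algebraic geometry (Santa Cruz 1995)*, Amer. Math. Soc., 1997, 221–287.

[15] J. Kollár and S. Mori, *Birational geometry of algebraic varieties*, Cambridge Univ. Press, 1998.

[16] G. Laumon, Fibres de Springer et jacobiennes compactifiées, in *Algebraic geometry and number theory*, Birkhäuser, 2006, 515–563.

[17] T. Oda and C. S. Seshadri, Compactifications of the generalized Jacobian variety, *Trans. Amer. Math. Soc.* **253** (1979), 1–90.

[18] G. Pfister and J. Steenbrink, Reduced Hilbert schemes for irreducible curve singularities, *J. Pure Appl. Algebra* **77** (1992), 103–116.

[19] C. Rego, The compactified Jacobian, *Ann. Sci. École Norm. Sup.* (4) **13** (1980), 211–223.

[20] G. Segal and G. Wilson, Loop groups and equations of KdV type, *Publ. Math. IHÉS* **61** (1985), 5–65.

[21] M. Thaddeus, Geometric invariant theory and flips, *J. Amer. Math. Soc.* **9** (1996), 691–723.
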